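\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\cO}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Out}{\operatorname{Out}}

\title[Scalars as stable invariants]{The scalars in algebras of dihedral, semi-dihedral and quaternion type as stable invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that algebras of dihedral, semi-dihedral or quaternion type are stably equivalent of Morita type if and only if they are derived equivalent. We determine the equivalence classes, including all scalar parameters, over any algebraically closed field.
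\end{abstract}

\maketitle

\section*{Introduction}

The blocks of tame representation type belong to three classes of symmetric algebras, which Erdmann \cite{Er} described by quivers and relations. Holm \cite{Ho} reduced her tables to a short list up to derived equivalence. The relations in this list contain scalars, often in front of socle elements, and the usual invariants say little about them.

Zhou and Zimmermann \cite{ZZ} examined the list under the coarser relation of stable equivalence of Morita type. They proved that the type and the number of simple modules are invariants, and they recovered the integer parameters. They left open most questions about the scalars, as well as the comparison of the two semi-dihedral families with two simple modules.

Taillefer \cite{Ta} finished the dihedral case by means of the Lie algebra $HH^1$, and separated further algebras of the other two types. K\"ulshammer ideals were applied in \cite{HZ,Zi}, and the restricted structure of $HH^1$ in \cite{BR}. Essentially, these methods detect whether a scalar vanishes, and the continuous families remained undecided. For three families of tubular type the derived equivalence problem was left open by Holm and Skowro\'nski \cite{HS}. Over $\mathbb C$, Zhang \cite{Zh} found that the $j$-invariant governs derived equivalence in a corresponding family of Jacobian algebras with three simple modules. Recently Eaton, Eisele, Kessar, Linckelmann and Schaeffer Fry \cite{EE} studied the isomorphism problem for the scalars relevant to quaternion blocks. Li, Chen, Liu and Xing \cite{LC} proved that the two equivalence relations agree on Brauer graph algebras.

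Here we settle all remaining cases. An indecomposable algebra which is stably equivalent of Morita type to one of Erdmann's algebras is derived equivalent to it, and we give an irredundant list of the classes. In the continuous families the invariant is an explicit power of the scalar, its orbit under an explicit finite group, or a $j$-invariant.

We lift one algebra to a well chosen order in characteristic $0$. A stable equivalence of Morita type then produces a lift of the other algebra and an isometry between lattices of virtual characters. The scalars can be read off from character values. Such isometries go back to Brou\'e \cite{Br}. Transporting lifts along \emph{derived} equivalences, and recovering tame orders from character data, are ideas of Rickard \cite{Ri2} and Eisele \cite{Ei}. In our situation the isometry need not come from a bijection of irreducible characters, and we have to show that this does not affect the scalars.

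Section~\ref{inv} constructs the invariant. Section~\ref{alg} introduces the algebras and the derived equivalences we need. Sections~\ref{one}, \ref{two} and \ref{three} treat one, two and three simple modules respectively. The results are assembled in Theorem~\ref{main} of Section~\ref{end}.

\section{Stable invariants}\label{inv}

Let $K$ be an algebraically closed field of characteristic $p\geq0$. In this section $A$ and $B$ are basic, indecomposable, non-simple symmetric $K$-algebras with non-singular Cartan matrices. We use three known results.

\begin{Thm}\label{known}
\begin{enumerate}
\item (Keller--Vossieck \cite{KV}, Rickard \cite{Ri1}) If $A$ and $B$ are derived equivalent, they are stably equivalent of Morita type.
\item (Dugas--Mart\'{\i}nez-Villa \cite{DM}) The bimodules ${}_AM_B$ and ${}_BN_A$ of a stable equivalence of Morita type may be chosen indecomposable, with $N\simeq\Hom_A(M,A)$.
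\item (Rouquier \cite{Ro}) A stable equivalence of Morita type induces an isomorphism of algebraic groups $\Out^0(A)\simeq\Out^0(B)$.
\end{enumerate}
\end{Thm}

Let $\cO$ be a complete discrete valuation ring of characteristic $0$ with maximal ideal $\m$, residue field $K$ and field of fractions $F$. We pass to finite extensions of $\cO$ without comment. For an algebra $\Gamma$ over $K$ or $\cO$ put $H(\Gamma)=\Gamma/[\Gamma,\Gamma]$, and write $[g]$ for the class of $g$. Let $\bar H(\Gamma)$ be the quotient of $H(\Gamma)$ by the span of the classes of the primitive idempotents $e_i$. If $p>0$, then $[g]\mapsto[g^p]$ is a well-defined additive map on $H(A)$ and on $\bar H(A)$.

A \emph{good lift} of $A$ is an $\cO$-algebra $\Gamma$, free of finite rank, such that $\Gamma/\m\Gamma\simeq A$ and $F\Gamma$ is a product of $\dim Z(A)$ matrix algebras over $F$. Since $\dim H(A)=\dim Z(A)$, the module $H(\Gamma)$ is then free, and its elements are separated by the characters of $F\Gamma$. Moreover $Z(\Gamma)\to Z(A)$ is onto. The \emph{dimension vector} of a virtual character $v$ is $(v(e_i))_i$. Let $L(\Gamma)$ be the lattice of virtual characters with dimension vector $0$, the irreducible characters being orthonormal. By the norm of $v$ we mean $\langle v,v\rangle$.

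A \emph{matching} of good lifts $\Gamma$ and $\Delta$ consists of an isometry $\sigma:L(\Gamma)\to L(\Delta)$ and an $\cO$-linear isomorphism $\Phi:\bar H(\Gamma)\to\bar H(\Delta)$ such that $(\sigma v)(\Phi h)=v(h)$ for all $v$ and $h$. If $p>0$, we also require that $\Phi$ commute with $p$-th powers modulo $\m$. Matchings can be composed and inverted, and $(-\sigma,-\Phi)$ is again a matching.

\begin{Prop}\label{lift}
Suppose that $A$ and $B$ are stably equivalent of Morita type. Then every good lift $\Gamma$ of $A$ is matched with a good lift $\Delta$ of $B$.
\end{Prop}

\begin{proof}
Choose $M,N$ as in Theorem~\ref{known}(2). Then $E=\End_A(M)^{op}\simeq N\otimes_AM\simeq B\oplus Q$ with $Q$ a projective bimodule. The component $B\to B$ of the unit $B\to E$ is multiplication by a central element. The identity of $M$ factors through $M\to M\otimes_BE$, and $M$ is indecomposable and not projective, so this central element is invertible. Hence $B\subseteq E$ and $E/B\simeq Q$. In the same way the counit $M\otimes_BN\to A$ is onto with projective kernel.

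Lift $M$ to a projective $\Gamma$-module $\tilde M$ and put $\tilde E=\End_\Gamma(\tilde M)^{op}$. Suppose that $B$ has been lifted to a subalgebra of $\tilde E/\m^n\tilde E$ which is a direct summand as a module over $\cO/\m^n$. Choose a direct summand $V$ of $\tilde E/\m^{n+1}\tilde E$ above it, with $1\in V$. Multiplication on $V$, taken modulo $V$, defines a Hochschild $2$-cocycle $B\times B\to E/B$. As $E/B$ is an injective bimodule, this is a coboundary, and so $V$ can be corrected to a subalgebra. In the limit we obtain a pure subalgebra $\Delta\subseteq\tilde E$ which lifts $B$.

Put $\tilde N=\Hom_\Gamma(\tilde M,\Gamma)$. An $\cO$-free module with projective reduction is projective. So $\tilde M$ and $\tilde N$ are projective on either side, and there are exact sequences
\begin{equation}\label{seq}
0\to\Delta\to\tilde N\otimes_\Gamma\tilde M\to\tilde Q\to0,\qquad
0\to\tilde P\to\tilde M\otimes_\Delta\tilde N\to\Gamma\to0
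\end{equation}
with projective bimodules $\tilde P,\tilde Q$. The first sequence splits. Since $F\Gamma$ is separable, $F\Delta$ is therefore a summand of the projective bimodule $F\tilde N\otimes_FF\tilde M$. Thus $F\Delta$ is separable, and we may assume it split.

The functors $\tilde M\otimes_\Delta-$ and $\tilde N\otimes_\Gamma-$ induce mutually adjoint maps on virtual characters. Both preserve projective modules, hence also the lattices $L$, which are the orthogonal complements of the projective characters. Tensoring with a projective bimodule annihilates $L$. By (\ref{seq}), $\sigma=\tilde N\otimes_\Gamma-$ is an isometry $L(\Gamma)\to L(\Delta)$.

Let $\Psi:H(\Delta)\to H(\Gamma)$ be the transfer, which sends $[b]$ to the trace of right multiplication by $b$ on the projective $\Gamma$-module $\tilde M$. Then $v(\Psi h)=(\sigma v)(h)$. Transfers are additive in the bimodule, compatible with tensor products, and commute with $p$-th powers modulo $\m$ (cf.\ \cite{LZZ}). They preserve the span of the classes of idempotents, and the transfer of a projective bimodule takes its values in this span. By (\ref{seq}), $\Psi$ induces an isomorphism $\bar H(\Delta)\to\bar H(\Gamma)$, and we let $\Phi$ be its inverse. Finally,
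$\operatorname{rank}L(\Delta)=\operatorname{rank}L(\Gamma)=\dim\bar H(A)=\dim\bar H(B)$,
so $\Delta$ is good.
\end{proof}

\begin{Lem}\label{tilt}
Let $\Delta$ be a good lift of $B$, and let $U=\bigoplus U_i$ be a basic tilting complex over $B$ with $[U_i]=\sum_ju_{ij}[e_jB]$. Then $\Delta$ is matched with a good lift of $\End(U)$. The isometry is induced by a bijection with signs of irreducible characters, which changes the dimension vector $(n_j)_j$ into $(\sum_ju_{ij}n_j)_i$.
\end{Lem}

\begin{proof}
By \cite{Ri2}, $U$ lifts to a tilting complex over $\Delta$ whose endomorphism ring is an $\cO$-free lift of $\End(U)$. By \cite{Ri1}, the derived equivalence is given by a bounded complex of bimodules projective on either side. Take the induced map on characters and the alternating sum of the transfers.
\end{proof}

\begin{Lem}\label{ext}
Let $(\sigma,\Phi)$ be a matching. Suppose that every integer vector is a dimension vector for $\Gamma$, and that $\sigma$ extends to an isomorphism $\tilde\sigma$ between the groups of virtual characters which preserves dimension vectors. Then $H(\Gamma)$ and $H(\Delta)$ can be identified so that $\tilde\sigma v=v$ as functions, for all $v$. If $p>0$, the resulting isomorphism $H(A)\to H(B)$ commutes with $p$-th powers.
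\end{Lem}

\begin{proof}
Let $h\in H(\Gamma)$, and let $h'\in H(\Delta)$ represent $\Phi h$. The function $v\mapsto v(h)-(\tilde\sigma v)(h')$ depends only on the dimension vector of $v$. So it becomes zero after a unique change of $h'$ by an $\cO$-combination of the $[e_i]$. This gives the identification, and it fixes each $[e_i]$. Modulo $\m$ it preserves the common kernel of the characters, which is the image of the radical. That image is a complement to the span of the $[e_i]$, and the last claim follows.
\end{proof}

\section{The algebras and some derived equivalences}\label{alg}

Paths are composed from left to right, and all presentations refer to completed path algebras. For the names, bases and Cartan matrices of the algebras we refer to \cite{Er} and \cite[Section 2]{ZZ}.

For $k\geq2$ let $A^k(a,b,c,d)$ be generated by $x,y$ with the relations
\begin{gather*}
x^2=a(yx)^{k-1}y+c(xy)^k,\qquad y^2=b(xy)^{k-1}x+d(xy)^k,\\
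(xy)^k=(yx)^k,\qquad (xy)^kx=(yx)^ky=0 .
\end{gather*}
The local algebras of semi-dihedral type in Holm's list are of the form $A^k(1,0,c,d)$, and those of quaternion type are of the form $A^k(1,1,c,d)$. Put $z=xy+yx$ and $\omega=(xy)^k$. The elements $z^i,z^ix,z^iy,z^ixy$ with $0\leq i<k$ form a basis. The centre has the basis $z^i$ $(i<k)$, $z^{k-1}x$, $z^{k-1}y$, $\omega$. The space $H$ has the basis $[1],[x],[y],[z^ixy]$ $(i<k)$.

Next consider the quiver with a loop $\alpha$ at $0$, a loop $\eta$ at $1$, and arrows $\beta:0\to1$ and $\gamma:1\to0$. Let $A^{k,s}(a,c,t)$ be given by
\begin{gather*}
\alpha^2=a(\beta\gamma\alpha)^{k-1}\beta\gamma+c(\beta\gamma\alpha)^k,\qquad \gamma\beta=t\eta^{s-1},\qquad \alpha^2\beta=\gamma\alpha^2=0,\\
\beta\eta=t(\alpha\beta\gamma)^{k-1}\alpha\beta,\qquad \eta\gamma=t(\gamma\alpha\beta)^{k-1}\gamma\alpha,\\
(\alpha\beta\gamma)^k=(\beta\gamma\alpha)^k,\qquad(\gamma\alpha\beta)^k=\eta^s .
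\end{gather*}
Here $k\geq1$ and $s\geq2$. We require $k+s\geq4$ if $t\neq0$, and $at^3\neq1$ if $(k,s)=(1,3)$. Then
\[
SD(2\mathcal B)_1^{k,s}(c)=A^{k,s}(1,c,0),\qquad SD(2\mathcal B)_2^{k,s}(c)=A^{k,s}(0,c,1),
\]
and $Q(2\mathcal B)_1^{k,s}(a,c)=A^{k,s}(a,c,1)$. For $s=2$ the last algebra belongs to Erdmann's family $Q(2\mathcal A)$. The Cartan matrix is $\left(\begin{smallmatrix}4k&2k\\2k&k+s\end{smallmatrix}\right)$, and the centre has dimension $k+s+2$. Put
\[
x=\alpha,\quad y=\beta\gamma,\quad z=xy+yx,\quad \omega=(xy)^k,\quad w=\gamma\alpha\beta,\quad\theta=tz^{k-1}x .
\]
We have $e_1Ae_1=K[\eta,w]/(\eta w,\eta^s-w^k)$. For $k\geq2$ we have $e_0Ae_0=A^k(a,0,c,d)$, where $d=t^2$ if $s=2$ and $d=0$ otherwise. For $k=1$ we have $e_0Ae_0=K[x,y]/(x^2-ay-cxy,y^2)$. Furthermore
\begin{equation}\label{HA}
H(A)=K[e_0]\oplus K[x]\oplus e_1Ae_1,\qquad[y]=t[\eta^{s-1}],\qquad[z^ixy]=[w^{i+1}].
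\end{equation}

\begin{Lem}\label{pres}
The algebra $A^k(a,b,c,d)$ is also defined by the relations
\[
z\text{ central},\quad z^{k-1}(xy-yx)=0,\quad x^2=z^{k-1}(ay+cxy),\quad y^2=z^{k-1}(bx+dxy).
\]
The algebra $A^{k,s}(a,c,t)$ is also defined by the first three of these, imposed at the vertex $0$, together with
\[
\beta\eta=\theta\beta,\qquad\eta\gamma=\gamma\theta,\qquad\gamma\beta=t\eta^{s-1},\qquad\gamma z^{k-1}x\beta=\eta^s .
\]
\end{Lem}

\begin{proof}
These relations hold in the respective algebras. Conversely, let $R$ be the algebra which they define, or its corner at $0$. In the second case $R$ is generated by $x,y$, and $y^2=t\theta^{s-1}y$. By Nakayama's lemma, the largest commutative quotient of $R$ is spanned by $1,x,y,xy$. The ideal $z^{k-1}R$ is a cyclic module over this quotient, and $\dim R/z^{k-1}R\leq4(k-1)$. So $\dim R\leq4k$, and $R$ is the expected algebra.

In the second case $\alpha^2\beta=z^{k-1}(a+cx)t\theta^{s-1}\beta$. This vanishes if $k\geq2$ or $t=0$. Otherwise it equals $(a+cx)t^sx^{s-3}\alpha^2\beta$, and again $\alpha^2\beta=0$. Likewise $\gamma\alpha^2=0$. The other original relations now follow from identities in $R$.
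\end{proof}

Multiplying $x$ by $\lambda$, $y$ by $\mu$ and $\eta$ by $\varepsilon$, for non-zero scalars $\lambda,\mu,\varepsilon$, changes the parameters as follows:
\begin{align}
(a,b,c,d)&\mapsto(\lambda\mu)^{-k}(\lambda^3a,\mu^3b,\lambda^2c,\mu^2d),\label{sc1}\\
(a,c,t)&\mapsto(\lambda\mu)^{-k}(\lambda^3a,\lambda^2c,\mu\varepsilon t),\qquad\text{provided that }(\lambda\mu)^k=\varepsilon^s.\label{sc2}
\end{align}

\begin{Lem}\label{iso}
We have $A^{k,s}(a,c,t)\simeq A^{k,s}(a,0,t)$ if $p\neq2$, and also if $p=2$, $k=1$, $s$ is even and $at\neq0$. For $a\neq0$ there is an isomorphism $A^{1,3}(a,c,1)\simeq A^{1,3}(a^{-1},-ca^{-2},1)$ which exchanges the vertices.
\end{Lem}

\begin{proof}
If $p\neq2$, replace $x$ by $x-\frac c2z^{k-1}y$. In the second case replace $\eta$ by $\eta+\kappa\eta^2$ and $\beta$ by $\beta(1+\kappa\eta)=(1+\kappa t\alpha)\beta$. Since $\beta\eta^2=\eta^2\gamma=0$ and $s-1$ is odd, the only effect is to change $c$ into $c+\kappa at$. For the last claim put $\beta_1=(a+c\alpha)\beta=\beta(a+c\eta)$. Then $\beta_1\gamma=\alpha^2$ and $\eta^2=(a^{-1}-ca^{-2}\eta)\gamma\beta_1$.
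\end{proof}

Write $P_i=e_iA$, with $e_iAe_j$ acting on $P_j$ by left multiplication. The \emph{mutation at $i$} is the tilting complex $U$ obtained from $A$ on replacing $P_i$ by the cone of its minimal left approximation by the other $P_j$. We write endomorphisms of this cone as pairs, listing first the component on $P_i$.

To identify $\End(U)$ with one of our algebras $A'$, it is enough to construct a homomorphism $A'\to\End(U)$ which sends the socle element at an unmutated vertex $j$ to a non-zero element of the socle of $e_jAe_j$, and to compare Cartan matrices. Indeed, a symmetrising form of $\End(U)$ does not vanish on that element. The socle elements of $A'$ at the different vertices are congruent modulo commutators, up to non-zero scalars. So the homomorphism is injective. In all cases below the Cartan matrices agree, by the Euler form.

\begin{Lem}\label{mut}
Let $A=A^{k,s}(a,c,t)$.
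\begin{enumerate}
\item If $k\geq2$, mutation at $0$ gives $A^{s,k}(-a,-c,-t)$.
\item Mutation at $1$ gives $A^{k,s}(a_1,c_1,\varepsilon t)$, for any $\varepsilon$ with $\varepsilon^s=-1$. Here $(a_1,c_1)=(a,c)$, except that $(a_1,c_1)=(a,c+a^2t^4)$ for $(k,s)=(1,4)$, and $(a_1,c_1)=(a/(1-at^3),\,c/(1-at^3)^2)$ for $(k,s)=(1,3)$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) The new summand is $\partial=\binom{\gamma}{\gamma\alpha}:P_0\to P_1^2$. Put
\[
\alpha'=\left(\alpha;\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)\right),\qquad\beta'=\tbinom01,\qquad\gamma'=(\eta,-tw^{k-1}),\qquad\eta'=w .
\]
Then $\gamma'\alpha'\beta'=\eta$, $\gamma'\beta'=-t\eta'^{k-1}$, $\eta'\gamma'=-t\eta^{s-1}\gamma'\alpha'$ and $\alpha'^2\beta'=\gamma'\alpha'^2=0$. The homotopy $\beta$ gives $\beta'\eta'=-t\alpha'\beta'\eta^{s-1}$. The homotopy $\beta w^{k-1}(a,c)$ gives
\[
\alpha'^2=-\left(0;\left(\begin{smallmatrix}0&0\\a\eta^s&c\eta^s\end{smallmatrix}\right)\right)=-a(\beta'\gamma'\alpha')^{s-1}\beta'\gamma'-c(\beta'\gamma'\alpha')^s .
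\]
Finally, the homotopy $(\alpha\beta w^{k-1},-\beta w^{k-1})$ gives $(\alpha'\beta'\gamma')^s=(\beta'\gamma'\alpha')^s$.

(2) The new summand is $\beta:P_1\to P_0$. Put $\alpha'=\alpha$, $\beta'=y-t\theta^{s-1}$, $\gamma'=\mathrm{id}_{P_0}$ and $\eta'=(\eta;\theta)$. Then $\beta'\eta'=\theta\beta'$ and $\eta'\gamma'=\gamma'\theta$. The homotopies $\gamma$ and $\gamma z^{k-1}x$ give $\gamma'\beta'=-t\eta'^{s-1}$ and $\gamma'z^{k-1}x\beta'=-\eta'^s$. Replace $\eta'$ by $\varepsilon\eta'$ to remove these signs.

The new $y$ is $y'=y-t\theta^{s-1}$. For $k\geq2$ this changes neither $z$ nor $z^{k-1}y$. For $k=1$ we get $x^2=(a+cx)(y'+t^sx^{s-1})$, which yields the stated values of $a_1,c_1$. Now apply Lemma~\ref{pres}.
\end{proof}

\section{One simple module}\label{one}

In this section $p=2$.

\begin{Lem}\label{gen}
Let $X,Y\in\rad B$ generate $B=A^k(a',b',c',d')$, and let $Z=XY+YX$ be central. Suppose that $X^2-aZ^{k-1}Y$ and $Y^2-bZ^{k-1}X$ lie in the span of $\omega$ and the $Z^i$ with $i\geq2$. Then, possibly after interchanging $x$ and $y$ in $B$, there are $\lambda,\mu\in K^\times$ with $X\equiv\lambda x$ and $Y\equiv\mu y$ modulo $\rad^2B$, and
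\begin{gather*}
[X]\in\lambda[x]+K[\omega],\qquad[Y]\in\mu[y]+K[\omega],\qquad Z^{k-1}XY=(\lambda\mu)^k\omega,\\
(a,b)=(\lambda\mu)^{-k}(\lambda^3a',\mu^3b').
\end{gather*}
\end{Lem}

\begin{proof}
Write $X=f_0+f_1x+f_2y+f_3xy$ with $f_i\in K[z]$. Since $z^k=0$, we have
\[
X^2=f_0^2+f_1f_2z+f_3z(f_1x+f_2y+f_3xy)+f_1(0)^2x^2+f_2(0)^2y^2 .
\]
As $X^2\in\rad^3B$, we get $f_1(0)f_2(0)=0$. The same holds for $Y$. So we may assume $X\equiv\lambda x$ and $Y\equiv\mu y$ modulo $\rad^2B$.

Now $Z\equiv\lambda\mu z$ modulo $\rad^3B$, and the basis of the centre shows that $Z^i\in K[z]$ for $i\geq2$. Hence $X^2$ lies in $a(\lambda\mu)^{k-1}\mu z^{k-1}y+K[z]+K\omega$. The coefficient of $x$ gives $f_3z=0$, and then the coefficient of $y$ gives $\lambda^2a'=a(\lambda\mu)^{k-1}\mu$. Since $[z^i]=[z^ix]=[z^iy]=0$ for $i\geq1$, the claim on $[X]$ follows. The element $Y$ is treated symmetrically.
\end{proof}

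\begin{Lem}\label{isom1}
A good lift of $A^k(a,b,c,d)$ has four irreducible characters $\varphi_j$ of degree $1$ and $k-1$ irreducible characters $\chi_l$ of degree $2$. Put $\tau=\sum\varphi_j$. Consider a matching of two such lifts. After renumbering and possibly changing its sign, $\sigma$ is induced by $\varphi_j\mapsto\varphi_j'$ together with either $\chi_l\mapsto\chi_l'$ for all $l$, or $\chi_l\mapsto\tau'-\chi_l'$ for all $l$.
\end{Lem}

\begin{proof}
The element $z$ lifts to a central element, and the lift is generated by four elements as a module over the algebra which this element generates. So all degrees are at most $2$. There are $k+3$ characters and the rank is $4k$, which gives the first claim.

The vectors of norm $2$ in $L$ form a root system of type $A_3\times A_{k-2}$. Those of norm $3$ are the $\pm(\chi_l-\varphi_i-\varphi_j)$ with $i\neq j$. The first factor of the root system is preserved even if $k=5$. Indeed, in that case a root $\varphi_i-\varphi_j$ is orthogonal to one third of the vectors of norm $3$, and a root $\chi_l-\chi_{l'}$ to one half of them. The automorphism group of $A_3$ is $\pm S_4$, so we may assume $\sigma(\varphi_i-\varphi_j)=\varphi'_i-\varphi'_j$.

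The projections of the vectors of norm $3$ to $A_3^\perp$ are the $\pm f_l$, where $f_l=\chi_l-\tau/2$. Distinct $f_l$ have inner product $1$. Hence, after renumbering, $\sigma f_l=\pm f'_l$ with a sign independent of $l$.
\end{proof}

Fix $0\neq\zeta\in2\m$ and units $u_1,\dots,u_{k-1}$ which are distinct modulo $\m$. Put
\[
z_l=\zeta u_l,\qquad q(T)=\prod_l(T-z_l),\qquad\pi=q(0).
\]
Lifts of scalars to $\cO$ are denoted by the same letters. For a good lift $R$ of $A^k(a,b,c,d)$ let $C$ be its image in $\cO^4$ under $(\varphi_j)_j$. This is the largest commutative quotient of $R$, since that quotient is spanned by four elements. We call $R$ \emph{standard} if $x,y$ have lifts such that $\chi_l(x)=\chi_l(y)=0$, $z$ acts as $z_l$ in $\chi_l$, and
\begin{equation}\label{C}
x^2\equiv\pi(ay+cxy),\quad y^2\equiv\pi(bx+dxy),\quad x^2y\equiv xy^2\equiv0\pmod{\pi^2C}.
\end{equation}

\begin{Lem}\label{st1}
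Standard lifts exist.
\end{Lem}

\begin{proof}
For $\xi_1,\xi_2\in\pi^2\m$ define $R$ by requiring that $z$ be central, that $q(z)(xy-yx)=0$, and that
\[
x^2=\xi_1+q(z)(ay+cxy),\qquad y^2=\xi_2+q(z)(bx+dxy).
\]
By Lemma~\ref{pres}, $R$ is spanned by $4k$ elements. Setting $z=z_l$ gives $k-1$ quaternion algebras. Read commutatively, the two equations make $\cO[[x,y]]$ a free module of rank $4$ over $\cO[[\xi_1,\xi_2]]$. Its discriminant is a non-zero power series, because $F$ has characteristic $0$. So suitable $\xi_1,\xi_2$ give four distinct characters of degree $1$, and $R$ is a good lift.

Over $\cO/\pi^2$, the first two congruences of (\ref{C}) define a commutative algebra which is free of rank $4$ and has $x^2y=xy^2=0$. It therefore satisfies the defining relations of $C$, and so it equals $C/\pi^2C$.
\end{proof}

\begin{Prop}\label{key}
Let $R$ be a standard lift of $A=A^k(a,b,c,d)$ and $R'$ a good lift of $B=A^k(a',b',c',d')$. Suppose that $H(R)=H(R')=:H$ in such a way that $\varphi'_j=\varphi_j$, and either $\chi'_l=\chi_l$ for all $l$ or $\chi'_l=\tau-\chi_l$ for all $l$. Suppose that the induced map $\Phi:H(A)\to H(B)$ commutes with squaring.
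\begin{enumerate}
\item If the image of $h\in H$ in $C$ lies in $\pi^2C$, and $\chi'_l(h)\in\pi^2\m$ for all $l$, then $h\in\m H$.
\item Possibly after interchanging the generators $x',y'$ of $B$, there are $\lambda,\mu\in K^\times$ with
\begin{gather*}
\Phi[x]\in\lambda[x']+K[\omega'],\qquad\Phi[y]\in\mu[y']+K[\omega'],\qquad\Phi[\omega]=(\lambda\mu)^k[\omega'],\\
(a,b,c,d)=(\lambda\mu)^{-k}(\lambda^3a',\mu^3b',\lambda^2c',\mu^2d').
\end{gather*}
\end{enumerate}
\end{Prop}

\begin{proof}
The ring $C$ is the image of $H$ in $\cO^4$, so it is the same for $R$ and $R'$. It has the basis $1,x,y,xy$, and $\tau$ is its trace form. The lattice $H$ has the basis $[1],[x],[y]$ and $h_i=[z^ixy]$ for $0\leq i<k$. We have $\chi_l(h_i)=z_l^{i+1}$. By (\ref{C}), $h_i$ has its image in $2\pi^2C$ for $i\geq1$, and $\tau(x),\tau(y),\tau(xy)\in\pi^2\cO$. Note that $\pi^2\in\zeta^k\cO$.

(1) The coordinates of $h$ at $[1],[x],[y],h_0$ lie in $\pi^2\cO$, and $\chi'_l$ takes values in $\m$ on these four elements. The other coordinates $g_i$ therefore satisfy $\sum_{i=1}^{k-1}g_i\zeta^{i+1}u_l^{i+1}\in\pi^2\m$ for all $l$. By Vandermonde's determinant $g_i\zeta^{i+1}\in\zeta^k\m$, so $g_i\in\m$.

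(2) Put $h_*=[xy(q(z)-\pi)/z]$. Then $\chi_l(h_*)=-\pi$. Hence $\chi'_l(h_*)$ is a unit multiple of $\pi$, independent of $l$. Also $\chi'_l(x)$ and $\chi'_l(y)$ lie in $\pi^2\cO$ and are independent of $l$. So we can choose $X,Y\in R'$ with
\[
[X]\in[x]+\pi\cO h_*,\qquad[Y]\in[y]+\pi\cO h_*,\qquad\chi'_l(X)=\chi'_l(Y)=0 .
\]
In $C/\pi^2C$ they differ from $x,y$ by multiples of $\pi xy$. Hence they satisfy (\ref{C}), and $XY\equiv xy$. They generate $C$, and therefore $R'$.

The elements $X^2$, $Y^2$ and $Z=XY+YX$ act as scalars in every irreducible representation, so they are central. In $\chi'_l$ the element $Z$ acts as $Z_l=\chi'_l(XY)$. The image of $[XY]-h_0$ lies in $\pi^2C$, whence $Z_l\equiv\pm z_l$ modulo $\zeta^2$. Put $Q(T)=\prod_l(T-Z_l)$ and $\Pi=Q(0)$. Then $\Pi/\pi\equiv1$ modulo $\m$.

The elements $Z^i$ $(i<k)$, $Q(Z)X$, $Q(Z)Y$ and $Q(Z)XY$ are central. Modulo $\m$, the element $Z$ is a non-zero multiple of $z'$ modulo $\rad^3B$, because $X,Y$ generate $B$ and $p=2$. So these $k+3$ elements reduce to a basis of $Z(B)$, and they form a basis of $Z(R')$. Write
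\[
X^2=f(Z)+Q(Z)(g_1X+g_2Y+g_3XY),\qquad f=\sum_{i<k}f_iT^i .
\]
In $C$ we have $Z=2XY$. Modulo $\pi^2C$ the equation therefore reads
\[
\pi(ay+cxy)\equiv f_0+2f_1xy+\Pi(g_1x+g_2y+g_3xy).
\]
Thus $f_0,g_1\in\m$ and $g_2\equiv a$ modulo $\m$. Moreover $2f_1\in\pi\cO\subseteq2\m$, so $f_1\in\m$. The same argument applies to $Y^2$. Hence the reductions of $X,Y$ satisfy the hypotheses of Lemma~\ref{gen}. This gives $\lambda,\mu$ and the claims on $\Phi[x]$, $\Phi[y]$, $a$ and $b$.

Now consider $h=[Q(Z)XY]-(\Pi/\pi)[q(z)xy]$. Its image lies in $\pi^2C$. The value $\chi'_l(h)$ is $0$ or a unit multiple of $\tau(q(z)xy)$. Since $q(z)xy\in\pi xy+2\pi^2C$, this value lies in $\pi^2\m$. By (1) and Lemma~\ref{gen}, $\Phi[\omega]=(\lambda\mu)^k[\omega']$. Finally, $[x]^2=c[\omega]$ and $[x']^2=c'[\omega']$ give $c(\lambda\mu)^k=\lambda^2c'$. The claim on $d$ follows in the same way.
\end{proof}

\begin{Thm}\label{T1}
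Let $p=2$. The algebras $A^k(a,b,c,d)$ and $A^k(a',b',c',d')$ are stably equivalent of Morita type if and only if their parameters are related by (\ref{sc1}), possibly combined with $(a,b,c,d)\mapsto(b,a,d,c)$. In this case they are isomorphic.
\end{Thm}

\begin{proof}
Apply Proposition~\ref{lift} to a standard lift. Then use Lemmas~\ref{isom1} and \ref{ext} and Proposition~\ref{key}.
\end{proof}

\section{Two simple modules}\label{two}

The characteristic is again arbitrary. For a good lift $\Gamma$ of $A=A^{k,s}(a,c,t)$ put $R=e_0\Gamma e_0$ and $S=e_1\Gamma e_1$. Primes refer to a second algebra $B$ and its lift $\Delta$.

\subsection{Characters and lifts}

\begin{Lem}\label{dec}
The ring $S$ is commutative. The irreducible characters of $\Gamma$ and their dimension vectors are
\[
\varphi_1,\varphi_2:(1,0),\qquad\varphi_3,\varphi_4:(1,1),\qquad\chi_1,\dots,\chi_{k-1}:(2,1),\qquad\psi_1,\dots,\psi_{s-1}:(0,1).
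\]
The map $S\to H(\Gamma)$ identifies $S$ with $\ker\varphi_1\cap\ker\varphi_2$. If $t\neq0$ in $K$, then $H(R)\to H(\Gamma)$ identifies $H(R)$ with $\bigcap_m\ker\psi_m$.
\end{Lem}

\begin{proof}
The element $\eta+\theta$ is central in $A$, and so is $z+w$ if $k\geq2$. Both lift to $Z(\Gamma)$. It follows that $S$ is commutative and, as in Lemma~\ref{isom1}, that the characters of $R$ have degree at most $2$. Let $n_{ij}$ count the characters with dimension vector $(i,j)$. The number of characters and the Cartan matrix give
\[
n_{10}+n_{20}=2,\qquad n_{11}+2n_{21}=2k,\qquad n_{11}+4n_{21}+n_{10}+4n_{20}=4k .
\]
Hence $n_{11}=n_{10}+4n_{20}$. The largest commutative quotient of $e_0Ae_0$ has dimension $4$, so $n_{10}+n_{11}\leq4$. This forces the stated numbers.

By (\ref{HA}), the two maps to $H(\Gamma)$ are injective modulo $\m$. Their images are thus pure sublattices of the stated kernels, and they have the same ranks as these kernels.
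\end{proof}

From now on let $k+s\geq4$. We construct a \emph{standard} lift $\Gamma$. Take $q$ and $\pi$ as in Section~\ref{one}, with $q=\pi=1$ if $k=1$. Let $r(T)=\prod_{m=1}^{s-1}(T-\rho_m)$ with distinct $\rho_m\in\m$ and $\rho_1=0$. Lift $a,c,t$ to $\cO$, choosing the lift of $t$ non-zero. Let $\xi\in\pi^2\m$, and now put $\theta=tq(z)x$. Define $\Gamma$ by
\begin{gather*}
z\text{ central in }R,\qquad q(z)(xy-yx)=0,\qquad x^2=\xi+q(z)(ay+cxy),\\
\beta\eta=\theta\beta,\qquad\eta\gamma=\gamma\theta,\qquad\gamma\beta=t\,r(\eta),\qquad\gamma q(z)x\beta=\eta\,r(\eta).
\end{gather*}
By Lemma~\ref{pres}, $\Gamma$ is spanned by $9k+s$ elements. For all but finitely many $\xi$ it has the following irreducible representations.
\begin{itemize}
\item For $\varphi_1,\varphi_2$ take $x=\pm\sqrt\xi$, and for $\psi_m$ take $\eta=\rho_m$.
\item For $\chi_l$ take $x=\left(\begin{smallmatrix}0&\xi\\1&0\end{smallmatrix}\right)$, $\beta=\binom10$, $\gamma=(0,z_l)$ and $\eta=0$.
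\item For $\varphi_3,\varphi_4$ take $\eta=\theta$ and $\gamma\beta=y$, where $y=t\,r(tq(2xy)x)$ and $x^2-q(2xy)(a+cx)y=\xi$. The first equation determines a non-zero power series $y(x)$. The left side of the second then has Weierstrass degree $2$ in $x$. So for almost all $\xi$ there are two distinct solutions, and both have $y\neq0$.
\end{itemize}
The squares of the degrees add up to $9k+s$, so $\Gamma$ is a good lift. In $R$ we have $y^2=t\,r(\theta)y$. If $p=2$ and $k\geq2$, the last paragraph of the proof of Lemma~\ref{st1} shows that $R$ is a standard lift of $e_0Ae_0$. Here $b=0$, and $d$ is $t^2$ times the linear coefficient of $r$.

\subsection{Isometries}

By a \emph{move} on $(B,\Delta)$ we mean one of the following operations: mutation at $1$; mutation at $0$ if $k=s$; the exchange of vertices from Lemma~\ref{iso} if $(k,s)=(1,3)$ and $a't'\neq0$. By Lemma~\ref{tilt}, a matching can be carried along moves.

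\begin{Lem}\label{isom2}
Let $\Gamma,\Delta$ be matched good lifts of $A^{k,s}(a,c,t)$ and $B=A^{k,s}(a',c',t')$, where $k\leq s$ and $t'\neq0$. After moves on $(B,\Delta)$ and renumbering, we can identify $H(\Gamma)=H(\Delta)$ as in Lemma~\ref{ext}, so that $\varphi'_j=\varphi_j$, $\psi'_m=\psi_m$, and either $\chi'_l=\chi_l$ for all $l$ or $\chi'_l=\tau-\chi_l$ for all $l$.
\end{Lem}

\begin{proof}
The vectors of norm $3$ in $L(\Gamma)$ are the $\pm(\chi_l-\varphi_i-\varphi_j)$ and the $\pm(\psi_m+\varphi_i-\varphi_j)$, with $i\in\{1,2\}$ and $j\in\{3,4\}$. None of them is orthogonal to $v_1=\varphi_1-\varphi_2$ or to $v_2=\varphi_3-\varphi_4$. If $(k,s)\neq(1,3)$, this property characterises $\pm v_1,\pm v_2$ among the vectors of norm $2$.

Assume for now that $\sigma\{\pm v_1,\pm v_2\}=\{\pm v'_1,\pm v'_2\}$. Up to sign, the projections of the vectors of norm $3$ to $\{v_1,v_2\}^\perp$ are
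\[
f_l=\chi_l-\tfrac12\tau,\qquad g_m=\psi_m+\tfrac12(\varphi_1+\varphi_2-\varphi_3-\varphi_4).
\]
The two families are orthogonal, and distinct members of one family have inner product $1$. So $\sigma$ maps families to families, with a constant sign on each. It can interchange them only if $k=s$.

Mutation at $0$ sends the dimension vector $(n_0,n_1)$ to $(2n_1-n_0,n_1)$, so it interchanges the families. Mutation at $1$ sends it to $(n_0,n_0-n_1)$, so it preserves the families and interchanges $\pm v_1$ and $\pm v_2$. After moves, a change of sign and renumbering, we thus have $\sigma v_i=v'_i$, $\sigma g_m=g'_m$ and $\sigma f_l=\pm f'_l$. Now Lemma~\ref{ext} applies.

It remains to justify our assumption for $(k,s)=(1,3)$. Here $\sigma$ permutes $v_1$, $v_2$ and $v_3=\psi_1-\psi_2$ up to sign. If $a'\neq0$, the moves realise all permutations. Let $a'=0$, and suppose that $\sigma v_3\neq\pm v'_3$. Mutating $\Gamma$ and $\Delta$ at $1$ if necessary, we may assume $\sigma v_3=\pm v'_1$ and $\sigma v_1=\pm v'_3$. Interchanging the names of the two vertices of $\Gamma$ preserves the list of dimension vectors and interchanges $v_1$ and $v_3$. The argument above and Lemma~\ref{dec} then show that $S$ and $R'$ are the same subring of $\cO^4$. But $S$ is generated by one element, whereas $R'/\m R'=K[x,y]/(x^2-c'xy,y^2)$ is not.
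\end{proof}

\subsection{The scalars}

\begin{Prop}\label{P2}
Let $A=A^{k,s}(a,c,t)$ and $B=A^{k,s}(a',c',t')$ be stably equivalent of Morita type, with $k\leq s$ and $t'\neq0$. Then $t\neq0$. If $p=2$ or $k=1$, then after moves on $B$ there are $\lambda,\mu,\varepsilon\in K^\times$ with
\[
(\lambda\mu)^k=\varepsilon^s,\qquad a=\lambda^3\varepsilon^{-s}a',\qquad t=\mu\varepsilon^{1-s}t' .
\]
If $p=2$, then also $c=\lambda^2\varepsilon^{-s}c'$, except possibly when $k=1$, $s$ is even and $a\neq0$.
\end{Prop}

\begin{proof}
Take a standard lift $\Gamma$ of $A$, and apply Proposition~\ref{lift} and Lemma~\ref{isom2}.

Modulo the image of $R$, every element of $H(\Gamma)$ is a polynomial in $\eta$, and $\eta\,r(\eta)$ is zero. Hence $\bigcap\ker\psi_m$ is spanned by the image of $R$ and $[r(\eta)]$. Its image under $(\varphi_j)_j$ therefore has the $\cO$-basis $1,x,y/t,xy$. By Lemma~\ref{dec} this image is also that of $R'$, so it is a ring. It then contains $xy/t$, and thus $t$ is a unit of $\cO$. In particular $H(R)=H(R')$.

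\smallskip
\emph{The case $k\geq2$, $p=2$.} Apply Proposition~\ref{key} to $R$ and $R'$. By Lemma~\ref{dec}, $S=S'$ as sublattices of $H(\Gamma)$. So $\Phi[y]\in e_1Be_1$, and the generators $x',y'$ are not interchanged. We obtain $\lambda,\mu$ and the formulas for $a$ and $c$, with $(\lambda\mu)^k$ in place of $\varepsilon^s$.

Let $\hat\eta\in S'$ be the element with the same class as $\eta$. For $n\geq1$, the element $h=[\hat\eta^n]-[\eta^n]$ is annihilated by all $\varphi_j$ and $\psi_m$. Put $\eta_j=\varphi_j(\eta)=\varphi_j(\theta)$ for $j=3,4$. By (\ref{C}) we have $\eta_j\in\pi\m$. The value $\chi'_l(h)$ is either $0$ or $(\eta_3+\eta_4)^n-\eta_3^n-\eta_4^n$, so it lies in $\pi^2\m$. By Proposition~\ref{key}(1), $h$ vanishes modulo $\m$. Taking $n=s-1$ and $n=s$ and using (\ref{HA}), we find in $e_1Be_1$ that
\[
t\hat\eta^{s-1}\in\mu t'\eta'^{s-1}+K\eta'^s,\qquad\hat\eta^s=(\lambda\mu)^k\eta'^s .
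\]
Let $\varepsilon$ be the coefficient of $\eta'$ in $\hat\eta$. The first relation gives $t\varepsilon^{s-1}=\mu t'$. Multiplying it by $\hat\eta$ gives $t(\lambda\mu)^k=\mu t'\varepsilon$. Hence $\varepsilon^s=(\lambda\mu)^k$.

\smallskip
\emph{The case $k=1$.} Now $R=R'$ and $S=S'$ as rings, since they are commutative and have the same character values. Choose lifts $\beta',\gamma'\in\Delta$ of the arrows. As $t'\neq0$, we have $e_0\Delta e_1=\beta'S$ and $e_1\Delta e_0=S\gamma'$.

The elements $\gamma\beta$ and $\gamma'\beta'$ lie in the pure ideal $S\cap\bigcap\ker\psi_m$, which has rank $2$. Each of them generates a two-dimensional ideal of $S/\m S$. So each generates that pure ideal. Multiplying $\beta'$ by a unit of $S$, we may assume $\gamma'\beta'=\gamma\beta$. Then $x,\eta,\beta',\gamma'$ generate $\Delta$. They satisfy the relations of $\Gamma$, because in each irreducible representation these are the same identities between scalars as for $\Gamma$. Hence $\Gamma\simeq\Delta$, and $A\simeq B$ by an isomorphism fixing the vertices.

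Under this isomorphism $x\in\lambda x'+Ky'+K\omega'$, $y\in\mu y'+K\omega'$ and $\eta\in\varepsilon\eta'+\eta'^2K[\eta']$. The leading terms of the relations give $\lambda\mu=\varepsilon^s$, $a\mu=\lambda^2a'$ and $t\varepsilon^{s-1}=\mu t'$. If $p=2$, then $x^2=\lambda^2x'^2$, and so
\[
at[\eta^{s-1}]+c[\eta^s]=\lambda^2\bigl(a't'[\eta'^{s-1}]+c'[\eta'^s]\bigr).
\]
If $s$ is odd, then $\eta^{s-1}$ is a square and has no term in $\eta'^s$. If $a=0$, then $\eta^{s-1}$ does not occur. In both cases $c\varepsilon^s=\lambda^2c'$.
\end{proof}

\begin{Lem}\label{torus}
Let $p=2$ and $c\neq0$. For $k\geq1$ and $s\geq2$, the algebras $A^{k,s}(1,0,0)$ and $A^{k,s}(1,c,0)$ are not stably equivalent of Morita type.
\end{Lem}

\begin{proof}
By (\ref{sc2}), the group $\Out^0$ of the first algebra contains a non-trivial torus. Consider an automorphism of the second algebra which fixes the vertices. Let $\lambda,\mu,\varepsilon$ be the leading coefficients of the images of $x,y,\eta$. The image of $\eta$ annihilates $\gamma$, so it lies in $K[\eta]$, and $\varepsilon^s=(\lambda\mu)^k$. We have $\lambda^3=(\lambda\mu)^k$, by Lemma~\ref{gen} if $k\geq2$ and by the relation for $x^2$ if $k=1$. The class of the image of $x$ lies in $\lambda[x]+K[\omega]$, so $[x]^2=c[\omega]$ gives $\lambda^2=(\lambda\mu)^k$.

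Thus $\lambda=\mu^k=\varepsilon^s=1$. On the identity component we therefore have $\lambda=\mu=\varepsilon=1$. Up to inner automorphisms this component acts trivially on $\rad/\rad^2$, so $\Out^0$ is unipotent. Now apply Theorem~\ref{known}(3).
\end{proof}

\section{Three simple modules}\label{three}

Only the algebras $B(d)=Q(3\mathcal A)_1^{2,2}(d)$ with $d\neq0,1$ have to be considered. The arrows are $\beta:0\to1$, $\gamma:1\to0$, $\delta:1\to2$ and $\eta:2\to1$. With $X=\gamma\beta$ and $Y=\delta\eta$ the relations are
\[
\beta(X-Y)=0,\qquad(X-Y)\gamma=0,\qquad\eta(X-dY)=0,\qquad(X-dY)\delta=0 .
\]
Since $d\neq1$, they imply $\beta X\delta=\beta Y\delta=0$ and $\eta X\gamma=\eta Y\gamma=0$. The algebra has dimension $20$, its centre has dimension $6$, and $e_1B(d)e_1=K[X,Y]/(X(X-Y),Y(X-dY))$. Put
\[
j(d)=\frac{(d^2-d+1)^3}{d^2(d-1)^2}.
\]
The fibres of $j$ are the orbits of the group generated by $d\mapsto1-d$ and $d\mapsto1/d$.

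\begin{Prop}\label{P3}
If $B(d)$ and $B(d')$ are stably equivalent of Morita type, then $j(d)=j(d')$. If $j(d)=j(d')$, then they are derived equivalent.
\end{Prop}

\begin{proof}
In the relations replace $X-Y$ by $X-Y-u$ and $X-dY$ by $X-dY-v$, where $u,v\in\m$ and $uv(u-v)(du-v)\neq0$. The four solutions of $X(X-Y-u)=Y(X-dY-v)=0$ give irreducible representations of degrees $1,2,2,3$. The vertices $0$ and $2$ carry two more of degree $1$. So this is a good lift.

Now let $\Delta$ be any good lift of $B(d)$, and put $R=e_1\Delta e_1$. The central elements $X+\beta\gamma+d\eta\delta$ and $Y+\beta\gamma+\eta\delta$ lift, so all $e_i\Delta e_i$ are commutative. The Cartan numbers are $c_{11}=4$, $c_{00}=c_{22}=3$, $c_{01}=c_{12}=2$ and $c_{02}=1$. By inclusion and exclusion, the six characters are $\psi_0,\psi_2$ with supports $\{0\},\{2\}$, and $\varphi_J$ with support $\{1\}\cup J$ for $J\subseteq\{0,2\}$. Up to sign, the vectors of norm $3$ in $L(\Delta)$ are
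\[
\psi_2+\varphi_\emptyset-\varphi_2,\qquad\psi_0+\varphi_\emptyset-\varphi_0,\qquad\psi_2+\varphi_0-\varphi_{02},\qquad\psi_0+\varphi_2-\varphi_{02}.
\]
We have $\bar H(\Delta)=R/\cO e_1$. On $R$, each of these vectors is the difference of the two characters of a quotient algebra which is free of rank $2$. These quotients are $R/(\gamma\beta)$, $R/(\delta\eta)$, and the images of $R$ acting on $e_0\Delta e_1$ and on $e_2\Delta e_1$. Their reductions are the quotients of $e_1B(d)e_1$ by
\[
\ell=X,\quad Y,\quad X-Y,\quad X-dY .
\]
Divide each of the four functionals by a generator of its image and reduce modulo $\m$. The resulting kernels are the planes $K\ell+KXY$ in $\bar H(B(d))$. They contain a common line, and their cross-ratio is $d$ up to ordering. A matching preserves this configuration, so Proposition~\ref{lift} gives the first claim.

For the converse, mutate at $0$. The new summand is $\gamma:P_0\to P_1$. The maps $\beta'=\mathrm{id}_{P_1}$, $\gamma'=Y-X$, $\delta$ and $\eta$ satisfy the relations of $B(1-d)$, because $\gamma'\beta'=Y-X$ and $\beta'X$ is null-homotopic.

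Next mutate at $1$. The new summand is $\binom\beta\eta:P_1\to P_0\oplus P_2$. Put
\[
\beta'=(\beta\gamma,-\beta\delta),\qquad\eta'=(-\eta\gamma,d\eta\delta),\qquad\gamma'=\tbinom10,\qquad\delta'=\tbinom01 .
\]
Then $\beta'X'=\beta'Y'=(\beta X\gamma,0)$ and $d\eta'X'=\eta'Y'=(0,d^2\eta Y\delta)$. The maps $(X'-Y')\gamma'=\binom\beta\eta\gamma$ and $(X'-d^{-1}Y')\delta'=-\binom\beta\eta\delta$ are null-homotopic. So we obtain $B(1/d)$. In both cases the criterion preceding Lemma~\ref{mut} applies.
\end{proof}

\section{The main theorem and concluding remarks}\label{end}

\begin{Thm}\label{main}
Let $K$ be an algebraically closed field of characteristic $p\geq0$. Let $A$ be an algebra of dihedral, semi-dihedral or quaternion type, and let $B$ be an indecomposable algebra. Then $A$ and $B$ are stably equivalent of Morita type if and only if they are derived equivalent.

For the semi-dihedral and quaternion types the classes are represented by the algebras below. There are no equivalences between them other than those stated.
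\begin{itemize}
\item Semi-dihedral type.
\begin{enumerate}
\item $A^k(1,0,0,0)$ for $k\geq2$. If $p=2$, also $A^k(1,0,1,0)$ and $A^k(1,0,c,1)$ for $c\in K$. In the last family $c$ and $c'$ give the same class exactly when $c^{5k-6}=c'^{\,5k-6}$.
\item $A^{k,s}(1,c,0)$ for $1\leq k\leq s$ with $s\geq2$, and $A^{k,s}(0,c,1)$ for $1\leq k\leq s$ with $k+s\geq4$. Here $c=0$ if $p\neq2$, and $c\in\{0,1\}$ if $p=2$.
\item $SD(3\mathcal K)^{a,b,c}$ for integers $a\geq b\geq c\geq1$ with $a\geq2$.
\end{enumerate}
\item Quaternion type.
\begin{enumerate}
\item $A^k(1,1,c,d)$ for $k\geq2$, where $c=d=0$ if $p\neq2$. If $p=2$, then $(c,d)\in K^2$ is taken modulo the finite group generated by $(c,d)\mapsto(d,c)$ and by the maps $(c,d)\mapsto(\lambda c,\mu d)$ with $\lambda^3=\mu^3=(\lambda\mu)^k\neq0$.
\item $A^{k,s}(1,c,1)$ for $1\leq k\leq s$ with $k+s\geq4$ and $(k,s)\neq(1,3)$. Here $c=0$ if $p\neq2$, or if $k=1$ and $s$ is even. Otherwise $c\in K$, and $c$ and $c'$ give the same class exactly when
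\[
c^N=c'^{\,N},\qquad N=\frac{4ks-3k-3s}{\gcd(k,s)}.
\]
\item $A^{1,3}(a,c,1)$ for $a\neq0,1$, where $c=0$ if $p\neq2$, and $c\in\{0,1\}$ if $p=2$. The class is determined by the pair $(j(a),c)$.
\item $Q(3\mathcal K)^{a,b,c}$ for integers $a\geq b\geq c\geq1$ with $b\geq2$ and $(a,b,c)\neq(2,2,1)$.
\item $Q(3\mathcal A)_1^{2,2}(d)$ for $d\neq0,1$. The class is determined by $j(d)$.
\end{enumerate}
\end{itemize}
\end{Thm}

\begin{proof}
Derived equivalences give stable equivalences of Morita type by Theorem~\ref{known}(1). Conversely, let $A$ and $B$ be stably equivalent of Morita type. By \cite[Theorem 7.1]{ZZ}, they have the same type and the same number of simple modules. By \cite{Ho} we may take both from Holm's list.

The same theorem of \cite{ZZ}, together with Taillefer's separation of $D(1\mathcal A)_2^k(0)$ from $D(1\mathcal A)_2^k(1)$ in \cite{Ta}, settles the dihedral type. It also settles the local algebras for $p\neq2$, and the algebras with three simple modules apart from the scalar $d$. That scalar is dealt with in Proposition~\ref{P3}. In the remaining cases the Cartan determinant and the dimension of the centre are invariants by \cite{ZZ}. They determine $k$, respectively $\{k,s\}$.

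For local algebras with $p=2$ apply Theorem~\ref{T1}. The orbits of (\ref{sc1}) are as listed. For instance, the rescalings which preserve $(a,b,d)=(1,0,1)$ are those with $\mu^2=\lambda^3=(\lambda\mu)^k$. They replace $c$ by $c/\lambda$, where $\lambda$ is any root of $\lambda^{5k-6}=1$.

For two simple modules we may assume $k\leq s$, by Lemma~\ref{mut}(1). Consider first the semi-dihedral type. By (\ref{sc2}) and Lemma~\ref{iso}, every algebra is isomorphic to one in the list. Proposition~\ref{P2} separates the two families. It also separates $c=0$ from $c=1$ when $t\neq0$, since for $a=0$ and $p=2$ moves do not affect whether $c$ vanishes. Lemma~\ref{torus} does the same when $t=0$.

Now consider the quaternion type with $(k,s)\neq(1,3)$. The three monomial equations in $\lambda,\lambda\mu,\varepsilon$ needed to make $a=t=1$ in (\ref{sc2}) have determinant $\pm(4ks-3k-3s)\neq0$, so they can be solved. Lemma~\ref{iso} removes $c$ in the cases stated. In the other cases $p=2$, and by Lemma~\ref{mut} moves do not change the parameters. So by Proposition~\ref{P2} the classes are the orbits of (\ref{sc2}). The rescalings which preserve $a=t=1$ replace $c$ by $c/\lambda$. They correspond to the solutions $\kappa=\lambda\mu$ of $\kappa^k=\lambda^3$ and $\kappa^s=\lambda^{4s-3}$. Such a $\kappa$ exists if and only if $\lambda^N=1$.

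Finally let $(k,s)=(1,3)$. The rescalings (\ref{sc2}) preserve $\Theta=at^3$, and they allow us to take $t=1$ and $c\in\{0,1\}$. By Lemmas~\ref{iso} and \ref{mut}, the moves send $\Theta$ to $1/\Theta$ and to $\Theta/(\Theta-1)$, and they do not affect whether $c$ vanishes. The orbits of these two substitutions are the fibres of $j$. Proposition~\ref{P2} completes the classification.

Every identification used above is an isomorphism or a derived equivalence. This proves the first assertion.
\end{proof}

\begin{Rem}
For $k=2$ and $s=2^{n-2}$, the parameters of quaternion blocks, we get $N=5\cdot2^{n-3}-3$. This is the exponent found in \cite[Section 4]{EE} for the isomorphism classes of $Q(2\mathcal A)^{2^{n-2},c}$. Items (3) and (5) of the quaternion type answer the scalar questions raised in \cite{HS} for the tubular algebras with two and three simple modules.
\end{Rem}

\begin{Rem}
It is stated in \cite{Zi,Ta} that for $p=2$ the algebras $Q(2\mathcal B)_1^{k,s}(a,c)$ with $c=0$ and with $c\neq0$ are inequivalent. By Lemma~\ref{iso}, the case where $k=1$ and $s$ is even has to be excluded from that statement. A related isomorphism appears in \cite[Theorem 1.3(ii)]{BE}.
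\end{Rem}

\begin{Rem}
Theorem~\ref{main} does not assert that a given stable equivalence of Morita type is induced by a derived equivalence. Local algebras of these types can have further stable self-equivalences, see \cite{Du}. We make no claim about stable equivalences which are not of Morita type.
\end{Rem}

\begin{thebibliography}{99}
\bibitem{BE} J. Bia{\l}kowski, K. Erdmann, A. Hajduk, A. Skowro\'nski and K. Yamagata, \emph{Socle equivalences of weighted surface algebras}, arXiv:2006.12923.
\bibitem{BR} B. Briggs and L. Rubio y Degrassi, \emph{Stable invariance of the restricted Lie algebra structure of Hochschild cohomology}, arXiv:2006.13871.
\bibitem{Br} M. Brou\'e, \emph{Equivalences of blocks of group algebras}, in: Finite-dimensional algebras and related topics (Ottawa, 1992), Kluwer, 1994.
\bibitem{Du} A. Dugas, \emph{Stable auto-equivalences for local symmetric algebras}, arXiv:1404.0060.
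\bibitem{DM} A. Dugas and R. Mart\'{\i}nez-Villa, \emph{A note on stable equivalences of Morita type}, J. Pure Appl. Algebra 208 (2007).
\bibitem{EE} C. Eaton, F. Eisele, R. Kessar, M. Linckelmann and A. A. Schaeffer Fry, \emph{On $2$-blocks with quaternion defect groups}, arXiv:2608.12052.
\bibitem{Ei} F. Eisele, \emph{$p$-adic lifting problems and derived equivalences}, J. Algebra 356 (2012).
\bibitem{Er} K. Erdmann, \emph{Blocks of tame representation type and related algebras}, Lecture Notes in Math. 1428, Springer, 1990.
\bibitem{Ho} T. Holm, \emph{Derived equivalence classification of algebras of dihedral, semidihedral, and quaternion type}, J. Algebra 211 (1999); see also his Habilitationsschrift, Magdeburg, 2001.
\bibitem{HS} T. Holm and A. Skowro\'nski, \emph{Derived equivalence classification of symmetric algebras of polynomial growth}, arXiv:1009.1259.
\bibitem{HZ} T. Holm and A. Zimmermann, \emph{Generalized Reynolds ideals and derived equivalences for algebras of dihedral and semidihedral type}, J. Algebra 320 (2008).
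\bibitem{KV} B. Keller and D. Vossieck, \emph{Sous les cat\'egories d\'eriv\'ees}, C. R. Acad. Sci. Paris 305 (1987).
\bibitem{LC} N. Li, P. Chen, Y. Liu and B. Xing, \emph{Classification of Brauer graph algebras under stable equivalence of Morita type}, arXiv:2608.22715.
\bibitem{LZZ} Y. Liu, G. Zhou and A. Zimmermann, \emph{Higman ideal, stable Hochschild homology and Auslander--Reiten conjecture}, Math. Z. 270 (2012).
\bibitem{Ri1} J. Rickard, \emph{Derived equivalences as derived functors}, J. London Math. Soc. 43 (1991).
\bibitem{Ri2} J. Rickard, \emph{Lifting theorems for tilting complexes}, J. Algebra 142 (1991).
\bibitem{Ro} R. Rouquier, \emph{Automorphismes, graduations et cat\'egories triangul\'ees}, J. Inst. Math. Jussieu 10 (2011).
\bibitem{Ta} R. Taillefer, \emph{First Hochschild cohomology group and stable equivalence classification of Morita type of some tame symmetric algebras}, arXiv:1706.10044.
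\bibitem{Zh} H. Zhang, \emph{Local forms for the double $A_n$ quiver}, arXiv:2412.10042.
\bibitem{ZZ} G. Zhou and A. Zimmermann, \emph{Classifying tame blocks and related algebras up to stable equivalences of Morita type}, J. Pure Appl. Algebra 215 (2011); arXiv:1005.0222.
\bibitem{Zi} A. Zimmermann, \emph{K\"ulshammer ideals of algebras of quaternion type}, arXiv:1605.07757.
\end{thebibliography}

\end{document}
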